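\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Exact separation of spin and charge in the continuum
Schr\"odinger equation: classification of the bilinear decompositions}

\vspace{0.4cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Pauli spinor made of two canonical chargons and two canonical spinons is
confined by its constraints to $|\psi|\leq\frac12$. The bound is known to
disappear when some brackets change sign. I consider all decompositions
$\psi_\alpha=\sum M_{ia}\phi_a\cS_{i\alpha}$, with any finite number of
commuting fields, any signs and any coupling matrix. The set of allowed
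values of $\psi$ is empty, a point, a ball of explicit radius, or the whole
of $\C^2$. In the last case a single analytic formula covers all values, so
no patches are needed.

An unbounded range is not enough to reproduce the Schr\"odinger equation. In
the known indefinite two-flavour decomposition, the constraints force
$|\psi|^2$ to be independent of time. We give a necessary and sufficient
condition on $M$ for every solution to be reproduced. There are exactly five
minimal decompositions with this property: the slave rotor, the rotating
spin frame, and three further ones.
\end{abstract}

\section{Introduction}

In a strongly correlated medium the spin and the charge of an electron can be
carried by different quasiparticles, the spinon and the chargon. The idea is
central to the theory of doped Mott insulators \cite{LNW}. It was applied to
continuum spinor fields by Niemi \cite{Niemi} and by Chernodub and Niemi
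\cite{CN}. For a particle interpretation one asks that the chargons, the
spinons and the spinor made of them all have canonical Poisson brackets.
Ousmane Samary \cite{OS} found that for the decomposition of \cite{CN} this
forces $|\psi|\leq\frac12$, and removed the bound in two examples with
brackets of both signs. The same paper asks whether patches are needed to
cover all values of $\psi$, and how the decomposition is related to
entanglement.

Here I pass from examples to a classification. Theorem~\ref{range} gives the
range of $\psi$ for every decomposition that is complex bilinear in chargons
and spinons, and settles the question of patches for them. The main result,
Theorem~\ref{main}, determines which of these decompositions reproduce the
Schr\"odinger dynamics. They fall into five classes. Two of the classes
contain known constructions \cite{FG,SMQX}. To my knowledge the other three,
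and the completeness of the list, are new.

\subsection*{Plan of paper}
Section 2 recalls the earlier constructions. In section 3 we compute the
constraints of a general decomposition, solve them, and find the secondary
constraints required by the time evolution. In section 4 we determine when
these can be solved, and give two obstructions for more general
decompositions.

\section{Lattice electrons and composite bosons}

\subsection{Slave particles}
The slave boson representation of a lattice electron is \cite{ZA,LNW}
\begin{equation}\label{lattice}
c_\alpha=b^\dagger s_\alpha+d\,\epsilon_{\alpha\beta}s_\beta^\dagger ,
\qquad
\hat N=b^\dagger b+d^\dagger d+s_\alpha^\dagger s_\alpha=1,
\end{equation}
with anticommuting spinons. The constraint has two properties. It makes
$c_\alpha$ canonical, and it commutes with $c_\alpha$. Because of the second
property it is preserved by every Hamiltonian built from the electron.

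Both properties also hold for the slave rotor $c_\alpha=e^{i\theta}s_\alpha$
of Florens and Georges \cite{FG}, for its $SU(2)$ extension \cite{Hermele},
and for the rotating frame $c_\alpha=R_{\alpha n}\chi_n$ with unitary $R$
\cite{SMQX}. These constructions put no bound on the number of particles when
they are applied to bosons. The problem is therefore to find all the
decompositions that work.

\subsection{Composite bosons}
The Pauli spinor of \cite{CN,OS} is a commuting field, so its decomposition
resembles a composite boson. For composites of two ordinary particles the
canonical relations hold only approximately, and the error is controlled by
the entanglement of the constituents \cite{Law,TBM}. Gavrilik, Kachurik and
Mishchenko \cite{GKM} used iterated commutators to show that, for two
fermions coupled by a matrix $\Phi$, exact bosonic relations require
$\Phi\Phi^\dagger\Phi=0$ and hence $\Phi=0$. We shall use a similar
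iteration. With brackets of both signs the coupling can be nilpotent without
being zero, and this is where the solutions come from.

\section{Bilinear decompositions and the Schr\"odinger equation}

\subsection{Decomposing the spinor with a general coupling}
We take $p$ chargons $\phi_a$ and $q$ spinons $\cS_{i\alpha}$, $\alpha=1,2$.
They are commuting classical fields with non-vanishing brackets
\begin{equation}
\{\phi_a^\star,\phi_b\}=\eta_a\delta_{ab},\qquad
\{\cS_{i\alpha}^\star,\cS_{j\beta}\}=\kappa_i\delta_{ij}\delta_{\alpha\beta},
\qquad \eta_a,\kappa_i=\pm1 .
\end{equation}
All brackets are proportional to $\delta(x-x')$, which we omit. As in
\cite{OS} a factor $i$ is absorbed in the bracket. Thus
$\{f,g\}^\star=\{g^\star,f^\star\}$, and a Hamiltonian $\mathcal H$ generates
$i\dot f=\{\mathcal H,f\}$. For a nonzero complex $q\times p$ matrix $M$ we
set
\begin{equation}\label{ansatz}
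\psi_\alpha=\sum_{i,a}M_{ia}\,\phi_a\,\cS_{i\alpha}.
\end{equation}
The Maxwell phase acts only on the chargons, and rotations act only on the
spinons.

The two reference cases have $p=q=2$ and
\begin{equation}\label{old}
M=\one,\qquad \eta=\kappa=\mathrm{diag}(1,1)
\quad\mbox{or}\quad \eta=\kappa=\mathrm{diag}(1,-1).
\end{equation}
The first is the bounded decomposition of \cite{OS}. The second is the first
example in section 4 of \cite{OS}, with $\epsilon_{\alpha\beta}\cS_{-\beta}$
renamed $\cS_{-\alpha}$. The other example given there depends on the
chargons only through $\mathrm{Re}\,\phi_\pm$. A phase rotation of the
chargons then does not multiply $\psi$ by a phase, and we do not consider it
further.

Let $V=\C^p$ and $W=\C^q$ carry the Hermitian forms
$\ip{y}{y'}=y^\dagger\eta y'$ and $\ip{w}{w'}=w^\dagger\kappa w'$. On their
orthogonal sum $E=V\oplus W$ we define
\begin{equation}
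D=\begin{pmatrix}0&\eta M^\dagger\kappa\\ M&0\end{pmatrix}.
\end{equation}
This operator exchanges $V$ and $W$ and is self-adjoint for
$\ip{\cdot}{\cdot}$. We regard $\phi$ as a vector of $V$, and define
$s_\alpha\in W$ by $(s_\alpha)_i=\kappa_i\cS_{i\alpha}^\star$. Then
$\psi_\alpha=\ip{s_\alpha}{D\phi}$. For constant $y,y'\in V$ and $w,w'\in W$,
\begin{equation}\label{rules}
\{\ip{\phi}{y},\ip{y'}{\phi}\}=\ip{y'}{y},\qquad
\{\ip{w'}{s_\beta},\ip{s_\alpha}{w}\}=\delta_{\alpha\beta}\ip{w'}{w}.
\end{equation}
For $k\geq0$ we introduce
\begin{equation}
\psi^{(k)}_\alpha=\ip{s_\alpha}{D^{2k+1}\phi},\qquad
\varrho^{(k)}_{\alpha\beta}=\delta_{\alpha\beta}\ip{\phi}{D^{2k+2}\phi}
+\ip{s_\alpha}{D^{2k+2}s_\beta},
\end{equation}
and we drop the superscript when $k=0$. The $\psi^{(k)}_\alpha$ have
vanishing brackets with each other. The Leibniz rule and (\ref{rules}) give
\begin{align}
\{\psi^{(j)\star}_\beta,\psi^{(k)}_\alpha\}
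&=\varrho^{(j+k)}_{\alpha\beta},\label{b1}\\
\{\varrho^{(j)}_{\alpha\beta},\psi^{(k)}_\gamma\}
&=\delta_{\alpha\beta}\psi^{(j+k+1)}_\gamma
+\delta_{\beta\gamma}\psi^{(j+k+1)}_\alpha,\label{b2}\\
\{\varrho^{(j)}_{\alpha\beta},\varrho^{(k)}_{\gamma\delta}\}
&=\delta_{\beta\gamma}\varrho^{(j+k+1)}_{\alpha\delta}
-\delta_{\alpha\delta}\varrho^{(j+k+1)}_{\gamma\beta}.\label{b3}
\end{align}
Hence $\psi$ has canonical brackets precisely on the constraint surface
\begin{equation}\label{primary}
\Sigma=\{(\phi,\cS):\ \varrho_{\alpha\beta}=\delta_{\alpha\beta}\}.
\end{equation}

\subsection{Solving the constraints}
Let $r$ be the rank of $M$. Write $\kappa M=B^\dagger A$, where $A:V\to\C^r$
and $B:W\to\C^r$ are onto, and put
\begin{equation}
u=A\phi,\qquad v_\alpha=Bs_\alpha,\qquad
H=B\kappa B^\dagger,\qquad K=A\eta A^\dagger .
\end{equation}
The spinor and the constraints become
\begin{equation}\label{reduced}
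\psi_\alpha=v_\alpha^\dagger u,\qquad
v_\alpha^\dagger Kv_\beta=(1-u^\dagger Hu)\,\delta_{\alpha\beta}.
\end{equation}
Fixed right inverses of $A$ and $B$ turn any solution of (\ref{reduced}) into
a point of $\Sigma$. The factorization may be changed by $A\to gA$,
$B\to(g^\dagger)^{-1}B$. This preserves the spectrum of $HK$ and the numbers
$n_H,n_K$ of positive eigenvalues of $H,K$. When $K$ is definite we use this
freedom to make $K=\pm\one$ and $H$ diagonal. The following five cases are
exhaustive.

$\bullet$ Let $n_H=0$. Then $1-u^\dagger Hu>0$, so $\Sigma$ is empty unless
$n_K\geq2$. If $n_K\geq2$, choose $e_1,e_2$ with
$e_\alpha^\dagger Ke_\beta=\delta_{\alpha\beta}$. For any $\psi\in\C^2$ let
$y=K(\psi_1e_1+\psi_2e_2)$. A solution of (\ref{reduced}) is
\begin{equation}
u=\frac{y}{\sqrt N},\qquad v_\alpha=\sqrt N\,e_\alpha,\qquad
N=\frac{1+\sqrt{1-4y^\dagger Hy}}{2}\geq1 .
\end{equation}

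$\bullet$ Let $n_H\geq1$ and let $K$ fail to be definite. There is $e\neq0$
with $e^\dagger Ke=0$. The open set $u^\dagger Hu>0$ is not contained in a
hyperplane. After rescaling $e$ we can therefore fix $u$ with
$u^\dagger Hu=1$ and $e^\dagger u=1$. Then $v_\alpha=\psi_\alpha^\star e$
solves (\ref{reduced}) for any $\psi$.

$\bullet$ Let $r=1$, $H>0$ and $K\neq0$. The matrix
$v_\alpha^\dagger Kv_\beta$ has rank at most one and is a multiple of $\one$,
so it vanishes. Thus $v_\alpha=0$, $u^\dagger Hu=1$ and $\psi=0$.

$\bullet$ Let $r\geq2$, $K=\one$ and $H>0$. Let $\lambda$ be the least
eigenvalue of $H$ and put $\theta=u^\dagger Hu$. The $v_\alpha$ are
orthogonal with squared length $1-\theta$, so Bessel's inequality gives
\begin{equation}
|\psi|^2\leq(1-\theta)|u|^2\leq\frac{\theta(1-\theta)}{\lambda}
\leq\frac1{4\lambda}.
\end{equation}
Take orthonormal $e_1,e_2$ with $He_1=\lambda e_1$. The solutions
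$u=\sqrt{\theta/\lambda}\,e_1$, $v_\alpha=\sqrt{1-\theta}\,e_\alpha$, with
$0\leq\theta\leq1$, attain every modulus up to the bound. The $U(2)$
rotations of the spinor index preserve $\Sigma$ and give every direction.

$\bullet$ In the remaining case $r\geq2$, $K=\pm\one$ and
$H=\mathrm{diag}(a,-b,\ldots)$ with $a>0$. If $K=+\one$ we may take $b\geq0$.
For real $u_1,u_2$ put
\[
u=(u_1,u_2,0,\ldots),\qquad u'=(-u_2,u_1,0,\ldots),\qquad N=u_1^2+u_2^2,
\]
and define
\begin{equation}
v_1=\frac{\psi_1^\star u-\psi_2u'}{N},\qquad
v_2=\frac{\psi_2^\star u+\psi_1u'}{N}.
\end{equation}
Then $v_\alpha^\dagger u=\psi_\alpha$ and
$v_\alpha^\dagger v_\beta=\delta_{\alpha\beta}|\psi|^2/N$. The only equation
left is
\[
au_1^2-bu_2^2\pm|\psi|^2/N=1 .
\]
For $K=-\one$ it is solved by
\begin{equation}
u_1^2=\frac{1+\sqrt{1+4a|\psi|^2}}{2a},\qquad u_2=0 .
\end{equation}
For $K=+\one$ it is solved by
\begin{equation}
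N=|\psi|^2+\frac2a,\qquad
u_1^2=\frac{bN+2/(aN)}{a+b},\qquad
u_2^2=\frac{aN-2/(aN)}{a+b},
\end{equation}
and both squares are strictly positive because $aN\geq2$.

In the first, second and fifth cases the solutions are real analytic on all
of $\C^2$, including $\psi=0$. We have proved the following.

\begin{theorem}\label{range}
The set of values of the spinor (\ref{ansatz}) on $\Sigma$ is
\begin{itemize}
\item[(a)] empty, if $n_H=0$ and $n_K\leq1$;
\item[(b)] the point $\psi=0$, if $r=1$, $H>0$ and $K\neq0$;
\item[(c)] the ball $|\psi|\leq1/(2\sqrt\lambda)$, where $\lambda$ is the
least eigenvalue of $HK$, if $r\geq2$, $H>0$ and $K>0$;
\item[(d)] the whole of $\C^2$ in all other cases.
\end{itemize}
In case (d) the map $\psi:\Sigma\to\C^2$ has a global real analytic right
inverse.
\end{theorem}

The two decompositions (\ref{old}) are case (c) with $\lambda=1$ and case
(d). In case (d) every smooth spinor field has smooth constituents on the
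whole of space, so patches are unnecessary. If all brackets are positive we
are in case (b) or (c), and no finite family of such decompositions covers
$\C^2$.

For positive brackets the result can be read in terms of entanglement, in the
spirit of \cite{Law}. Normalize $\mathrm{tr}\,M^\dagger M=1$. The eigenvalues
of $HK$ are the nonzero eigenvalues of $M^\dagger M$. These are the Schmidt
weights of the chargon--spinon pair created by $\psi_\alpha^\dagger$. Thus
$\psi$ can be nonzero exactly when the pair is entangled, and the radius of
the ball is fixed by the smallest nonzero Schmidt weight.

\subsection{Evolving the constraints}\label{evolve}
Let $\hat H$ be the Pauli operator in a smooth electromagnetic field, and
substitute (\ref{ansatz}) in $\mathcal H=\int\psi^\dagger\hat H\psi$. By the
chain rule the constituents at each point $x$ evolve according to
\begin{equation}\label{flow}
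i\dot f=\{h_\zeta,f\},\qquad h_\zeta=\psi^\dagger\zeta+\zeta^\dagger\psi .
\end{equation}
Here $\zeta=(\hat H\psi)(x,t)$ is treated as a constant inside the bracket.
Explicitly,
\begin{equation}\label{eom}
i\dot\phi=\sum_\alpha\zeta_\alpha Ds_\alpha,\qquad
i\dot s_\alpha=-\zeta_\alpha^\star D\phi,\qquad\mbox{and hence}\qquad
i\dot\psi=\varrho\,\zeta .
\end{equation}
So $\psi$ obeys $i\dot\psi=\hat H\psi$ as long as the constituents stay on
$\Sigma$.

A \emph{lift} of a solution of $i\dot\psi=\hat H\psi$ is a solution of
(\ref{eom}) which stays on $\Sigma$ at every $x$ and whose composite spinor
is $\psi$. We call the decomposition \emph{exact} if every smooth solution of
every such Pauli equation has a lift.

Neither of the decompositions (\ref{old}) is exact. Both have $D^2=\one$, so
(\ref{b2}) gives $\{\mathrm{tr}\varrho,\psi\}=3\psi$. On $\Sigma$ this
implies
\begin{equation}\label{frozen}
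\frac{\partial}{\partial t}\,\mathrm{tr}\varrho
=-3i(\psi^\dagger\zeta-\zeta^\dagger\psi)
=3\frac{\partial}{\partial t}|\psi|^2 .
\end{equation}
Only solutions with a time-independent density can have a lift. Adding the
constraints to $\mathcal H$ with Lagrange multipliers does not change this,
because for $D^2=\one$ they commute with $\mathrm{tr}\varrho$ and with
$|\psi|^2$.

For general $M$ we generate secondary constraints in the manner of Dirac
\cite{Dirac}. Let $\cK$ be the smallest complex linear space that contains
the functions $\varrho_{\alpha\beta}-\delta_{\alpha\beta}$ and is stable
under brackets with $\psi_\gamma$ and $\psi_\gamma^\star$. It consists of
polynomials of degree at most two, so it is finite dimensional. As special
cases of (\ref{b1}) and (\ref{b2}) we have, with no sum over $\alpha$,
\begin{equation}\label{ladder}
\{\varrho^{(k)}_{\alpha\alpha},\psi_\alpha\}=2\psi^{(k+1)}_\alpha,\qquad
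\{\psi_\beta^\star,\psi^{(k+1)}_\alpha\}=\varrho^{(k+1)}_{\alpha\beta}.
\end{equation}
Thus $\cK$ contains all the functions
$\varrho^{(k)}_{\alpha\beta}-\delta_{k0}\delta_{\alpha\beta}$ and
$\psi^{(k+1)}_\alpha$, and their conjugates. By (\ref{b1}) and (\ref{b2})
these span $\cK$. Together with (\ref{b3}), the same relations show that they
are first class. Their common zero set is
\begin{equation}\label{secondary}
\Sigma_\infty:\qquad \varrho^{(k)}=\delta_{k0}\one,\qquad
\psi^{(k+1)}=0\qquad(k\geq0).
\end{equation}
For any integrable $\zeta(t)$, a basis of $\cK$ evolves under (\ref{flow}) by
a linear homogeneous differential equation. In particular $\Sigma_\infty$ is
preserved. We now show that exactness is equivalent to
$\Sigma_\infty\neq\emptyset$.

Suppose first that $z_0\in\Sigma_\infty$. For given $\zeta$ the equations for
$\phi$ and $s_\alpha$ are linear, so their solutions exist for all times. On
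$\Sigma_\infty$ we have $i\dot\psi=\zeta$. The time-one flow from $z_0$ with
$\zeta=i(\chi-\psi(z_0))$ therefore ends at a point of $\Sigma_\infty$ where
$\psi=\chi$, and this point depends analytically on $\chi\in\C^2$. Given a
smooth solution $\psi(x,t)$, we lift its initial value in this way. We then
solve (\ref{eom}) at each $x$ with the prescribed function
$\zeta=i\partial_t\psi(x,t)$. The composite spinor has the same initial value
and the same time derivative as $\psi$, so we obtain a lift.

For the converse, fix $T>0$. We construct a single solution of the free
equation that tests all the constraints (\ref{secondary}). The idea is that
of a universal input in control theory \cite{Sussmann}.

Let $\mathcal G$ be the group generated by the flows (\ref{flow}) with
constant $\zeta$. The functions
$(\varrho_{\alpha\beta}-\delta_{\alpha\beta})\circ g$, $g\in\mathcal G$, span
a $\mathcal G$-invariant subspace of $\cK$. By differentiation this subspace
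is stable under brackets with every $h_\zeta$, so it equals $\cK$. Finitely
many elements $g_1,\ldots,g_n$ suffice to span it. Each flow can be run in an
arbitrarily short time by rescaling $\zeta$. Hence there is a piecewise
constant $\zeta(t)$ on $[0,T]$ whose propagator $g(t)$ satisfies $g(t_j)=g_j$
at suitable times $t_j$. For this $\zeta$,
\begin{equation}\label{span}
\mbox{the functions }
(\varrho_{\alpha\beta}-\delta_{\alpha\beta})\circ g(t_j)
\mbox{ span }\cK .
\end{equation}
Property (\ref{span}) is the non-vanishing of a determinant. The propagator
depends continuously on $\zeta\in L^1([0,T],\C^2)$, so (\ref{span}) holds on
a nonempty open set of $\zeta$.

Now take free solutions whose Fourier transform is smooth, radial and
compactly supported away from the origin. They belong to the Schwartz class,
and at $x=0$ they give
\begin{equation}
\zeta(t)=i\partial_t\psi(0,t)=\int_0^\infty\gamma(\omega)e^{-i\omega t}d\omega
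\end{equation}
with arbitrary $\gamma\in C_c^\infty((0,\infty),\C^2)$. These functions are
dense in $L^1([0,T],\C^2)$. Indeed, a bounded function on $[0,T]$ that
annihilates them has an entire Fourier transform vanishing on a half-line,
and is therefore zero. So one of these solutions satisfies (\ref{span}).

We can also normalize it. Under $\zeta\to c\zeta$ the determinant is a nonzero
analytic function of the real number $c$, so we can make the norm less than
one and keep (\ref{span}). Adding a Schwartz solution odd in $x$ then brings
the norm to one without changing $\zeta$ at $x=0$.

If this solution has a lift on $[0,T]$, then at $x=0$ the lift lies on
$\Sigma$ at all the times $t_j$. By (\ref{span}) its initial point lies in
$\Sigma_\infty$. We conclude that
\begin{equation}\label{criterion}
\mbox{the decomposition is exact}\quad\Longleftrightarrow\quad
\Sigma_\infty\neq\emptyset ,
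\end{equation}
and that a decomposition which is not exact already fails for a normalized
free wave packet.

\section{The exact decompositions: resolution of the secondary constraints}

In this section I determine all $\eta$, $\kappa$ and $M$ for which
(\ref{secondary}) has a solution.

\subsection{Splitting the coupling into chains}\label{chains}
Call a subspace of $E$ graded if it is the sum of its intersections with $V$
and $W$. For large $n$ the space $E$ is the orthogonal sum of the graded
invariant subspaces $E_0=\ker D^n$ and $E_1=\mathrm{im}\,D^n$. The operator
$D$ is nilpotent on $E_0$ and invertible on $E_1$. We need a normal form on
$E_0$. It belongs to the known classification of maps between indefinite
inner product spaces \cite{BR,MSSZ}, and we derive the part that we use.

Suppose $E_0\neq0$, and let $m$ be the least integer with $D^mE_0=0$. The
Hermitian form $\ip{y}{D^{m-1}y'}$ is nonzero on $E_0$.

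Let $m=2\ell+1$. Then $V$ and $W$ are orthogonal for this form. There is thus
$y\in E_0$, lying in $V$ or in $W$, with $\ip{y}{D^{2\ell}y}=\sigma=\pm1$.
For $j=1,\ldots,\ell$ in turn, replace $y$ by $y+c_jD^{2j}y$ with $c_j$ real.
This shifts $\ip{y}{D^{2\ell-2j}y}$ by $2c_j\sigma$ and does not change the
higher moments. So we can make all the lower even moments vanish. The odd
moments vanish because $V\perp W$. The vectors $w_j=D^{\ell+j}y$ then satisfy
\begin{equation}\label{odd}
Dw_j=w_{j+1},\qquad w_{\ell+1}=0,\qquad
\ip{w_i}{w_j}=\sigma\,\delta_{i+j,0}\qquad(-\ell\leq i,j\leq\ell).
\end{equation}
We call their span an \emph{odd chain} of length $2\ell+1$ and sign $\sigma$.
It has type $\mathsf C_\pm$ if its middle vector $w_0$ lies in the chargon
space $V$, and type $\mathsf S_\pm$ if $w_0$ lies in the spinon space $W$.
The subscript is the sign.

Let $m=2\ell$. Then the form vanishes on $V\cap E_0$ and on $W\cap E_0$, so
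there are $y\in V\cap E_0$ and $y'\in W\cap E_0$ with
\begin{equation}\label{even}
\ip{y}{D^{2\ell-1}y'}=1,\qquad D^{2\ell}y=D^{2\ell}y'=0 .
\end{equation}
The Gram matrix of the vectors $D^jy,D^jy'$, $0\leq j<2\ell$, is block
antitriangular with invertible antidiagonal blocks. We call their span an
\emph{even pair} of length $2\ell$.

In both cases the span is nondegenerate, graded and invariant, and so is its
orthogonal complement. By induction $E_0$ is an orthogonal sum of odd chains
and even pairs. We fix any such splitting.

\subsection{Five classes of solutions}\label{five}
In each of the following cases we give a point of $\Sigma_\infty$. The
conditions $\psi^{(k+1)}=0$ hold because $\phi=0$, or $s_\alpha=0$, or $\phi$
and $s_\alpha$ lie in orthogonal chains. Only
$\varrho^{(k)}=\delta_{k0}\one$ has to be checked.

$\bullet$ {\bf Class I.} \emph{There is a chain $\mathsf S_+$ of length at
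least 3.} Take $\phi=w_{-1}$ and $s_\alpha=0$. Then
$\ip{\phi}{D^{2k+2}\phi}=\ip{w_{-1}}{w_{2k+1}}=\delta_{k0}$.

$\bullet$ {\bf Class II.} \emph{There are two chains $\mathsf C_+$ of length
at least 3.} Call them $w^1,w^2$, and take $\phi=0$ and
$s_\alpha=w^\alpha_{-1}$. Then
$\ip{s_\alpha}{D^{2k+2}s_\beta}=\delta_{k0}\delta_{\alpha\beta}$.

$\bullet$ {\bf Class III.} \emph{There is an even pair of length
$2\ell\geq4$.} If $\ell$ is odd, exchange the names of $y$ and $y'$ in
(\ref{even}). Take $s_\alpha=0$ and
\begin{equation}
\phi=D^{\ell-2}y+c\,D^{\ell-1}y'\in V,\qquad
2c=1-\ip{y}{D^{2\ell-2}y}.
\end{equation}
Then $\ip{\phi}{D^2\phi}=1$. The higher moments contain $D^{2\ell}$ and
vanish.

$\bullet$ {\bf Class IV.} \emph{There are a chain $\mathsf C_+$ and a chain
$\mathsf C_-$, both of length at least 5.} Call them $w,w'$. The vector
$\xi=w_{-2}+\frac12w_0$ satisfies
\begin{equation}\label{xi}
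\ip{\xi}{D^{2k+2}\xi}=\delta_{k0}+\delta_{k1}.
\end{equation}
Take $\phi=\xi+w'_{-2}$ and $s_\alpha=0$. The second chain contributes
$-\delta_{k1}$ and cancels the unwanted term.

$\bullet$ {\bf Class V.} \emph{There are a chain $\mathsf C_+$ and two chains
$\mathsf S_-$, all of length at least 5.} Call them $w,w^1,w^2$, and take
$\phi=\xi$ and $s_\alpha=w^\alpha_{-2}$. Now the spinons cancel the unwanted
term in (\ref{xi}), since
$\ip{s_\alpha}{D^{2k+2}s_\beta}=-\delta_{k1}\delta_{\alpha\beta}$.

\subsection{Excluding all other couplings}\label{necessity}
Suppose that $\phi\in V$ and $s_1,s_2\in W$ satisfy
$\varrho^{(k)}=\delta_{k0}\one$ for all $k\geq0$. We show that $D$ belongs to
one of the five classes.

Each $\varrho^{(k)}$ is the sum of a contribution from $E_0$ and one from
$E_1$. For large $k$ the first vanishes, and hence so does the second. On
$E_1$ the operator $D^2$ is invertible, so by the Cayley--Hamilton theorem
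each power of $D^2$ is a linear combination of higher powers. By downward
induction the contribution from $E_1$ vanishes for all $k\geq0$. We may
therefore discard the components in $E_1$.

Blocks of length at most 2 contribute nothing, since $D^2=0$ on them. If
there is an even pair of length at least 4, we are in class III. So we may
assume that only odd chains of length at least 3 remain. For real
$\tau\neq0$ define the finite sums
\begin{equation}
f(\tau)=\sum_{k\geq0}\frac{\ip{\phi}{D^{2k+2}\phi}}{\tau^{k+1}},\qquad
G_{\alpha\beta}(\tau)=\sum_{k\geq0}
\frac{\ip{s_\alpha}{D^{2k+2}s_\beta}}{\tau^{k+1}} .
\end{equation}
All our equations are then contained in the identity
\begin{equation}\label{master}
f(\tau)\one+G(\tau)=\tau^{-1}\one .
\end{equation}

In a chain $c$ of length $2\ell+1$, let $w_{-\mu_c}$ be the first vector in
$V$ and $w_{-\nu_c}$ the first vector in $W$. Then
$\{\mu_c,\nu_c\}=\{\ell,\ell-1\}$, and
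\begin{equation}\label{parity}
\mu_c\mbox{ is even for type }\mathsf C\mbox{ and odd for type }\mathsf S .
\end{equation}
The components of $\phi$ and $s_\alpha$ in this chain are
$P_c(D^2)w_{-\mu_c}$ and $Q_{c\alpha}(D^2)w_{-\nu_c}$, for some polynomials
$P_c$ and $Q_{c\alpha}$. By (\ref{odd}), the product
$\ip{D^{2i}w_{-\mu}}{D^{2j+2k+2}w_{-\mu}}$ equals $\sigma_c$ if
$i+j-\mu=-k-1$, and zero otherwise. Therefore, up to polynomials in $\tau$,
\begin{equation}\label{squares}
f=\sum_c\sigma_c\,\tau^{-\mu_c}|P_c(\tau)|^2,\qquad
G_{\alpha\beta}=\sum_c\sigma_c\,\tau^{-\nu_c}
Q_{c\alpha}(\tau)^\star Q_{c\beta}(\tau).
\end{equation}
This gives two counting rules, for $j\geq1$ and real $a\neq0$.
\begin{itemize}
\item[(R1)] If $f=a\tau^{-j}+O(\tau^{1-j})$ as $\tau\to0$, then for each sign
of $\tau$ there is a chain with $\mu_c\geq j$ for which
$\sigma_c\tau^{-\mu_c}$ has the sign of $a\tau^{-j}$.
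\item[(R2)] If $G=a\tau^{-j}\one+O(\tau^{1-j})$, then at least two chains
with $\nu_c\geq j$ have $\sigma_c=\mathrm{sign}\,a$.
\end{itemize}
To see this, note that the polynomial parts and the chains with exponent less
than $j$ contribute only $O(\tau^{1-j})$. The sum of the other terms in
(\ref{squares}) is thus definite for small $\tau$, with the sign of
$a\tau^{-j}$. For $f$ this requires one term of that sign. For the
$2\times2$ matrix $G$ it requires two, because each term has rank at most
one.

If $f\neq0$, let $a\tau^{-j}$ be its most singular term. There are three
possibilities.

$\bullet$ \emph{Either $f=0$ or $a<0$.} By (\ref{master}), the most singular
coefficient of $G$ is a positive multiple of $\one$. Rule (R2) gives two
positive chains. If one has type $\mathsf S$ we are in class I. Otherwise we
are in class II.

$\bullet$ \emph{$a>0$ and $j$ is odd.} Rule (R1) with $\tau>0$ gives a chain
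$\mathsf S_+$ or $\mathsf C_+$. With $\tau<0$ it gives, by (\ref{parity}), a
chain $\mathsf S_+$ or $\mathsf C_-$. Both have $\mu_c\geq1$. Outside class I
they must be $\mathsf C_+$ and $\mathsf C_-$. Their exponents $\mu_c$ are
then even, hence at least 2, so their lengths are at least 5. This is class
IV.

$\bullet$ \emph{$a>0$ and $j$ is even.} Rule (R1) gives a positive chain with
$\mu_c\geq2$. Since $G=-a\tau^{-j}\one+O(\tau^{1-j})$, rule (R2) gives two
negative chains with $\nu_c\geq2$. All three have length at least 5. Outside
class I the first is $\mathsf C_+$. If one of the others is $\mathsf C_-$ we
are in class IV. Otherwise we are in class V.

Together with sections \ref{evolve} and \ref{five}, this proves the main
result.

\begin{theorem}\label{main}
For a decomposition (\ref{ansatz}) with arbitrary $p,q,\eta,\kappa,M$, the
following are equivalent.
\begin{itemize}
\item[(1)] The decomposition is exact.
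\item[(2)] For some $T>0$, every normalized Schwartz solution of the free
Schr\"odinger equation has a lift on $[0,T]$.
\item[(3)] The splitting of $D$ in section \ref{chains} contains at least one
of the following:
\end{itemize}
\begin{center}
\begin{tabular}{clcc}
class & blocks & length of each & least $(p,q)$\\ \hline
{\rm I} & one $\mathsf S_+$ & $\geq3$ & $(2,1)$\\
{\rm II} & two $\mathsf C_+$ & $\geq3$ & $(2,4)$\\
{\rm III} & one even pair & $\geq4$ & $(4,4)$\\
{\rm IV} & one $\mathsf C_+$ and one $\mathsf C_-$ & $\geq5$ & $(6,4)$\\
{\rm V} & one $\mathsf C_+$ and two $\mathsf S_-$ & $\geq5$ & $(7,8)$
\end{tabular}
\end{center}
\end{theorem}

The last column counts the vectors of $V$ and $W$ in the shortest blocks. The
minimal model of each class belongs to no other class, so none of the five
can be omitted.

To write the decompositions in fields, expand $\phi=\sum\phi_jw_j$ along an
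odd chain and put $\cS_{j\alpha}=\ip{s_\alpha}{w_j}$. The chain contributes
$\sum_j\phi_j\cS_{j+1,\alpha}$ to $\psi_\alpha$, and
\begin{equation}\label{null}
\{\phi_i^\star,\phi_j\}=\sigma\delta_{i+j,0},\qquad
\{\cS_{i\alpha}^\star,\cS_{j\beta}\}=\sigma\delta_{i+j,0}\delta_{\alpha\beta}.
\end{equation}
The minimal model of class I is, in terms of chargons with
$\{\phi_\pm^\star,\phi_\pm\}=\pm1$,
\begin{equation}\label{rotor}
\psi_\alpha=Z\cS_\alpha,\qquad Z=\frac{\phi_++\phi_-}{\sqrt2},\qquad
|Z|^2\approx1 .
\end{equation}
This is the slave rotor \cite{FG}. By Theorem~\ref{main} it is the only exact
decomposition with at most three fields, up to linear canonical changes of
flavour. With two chargons and two spinons, the field content of \cite{OS},
the only exact decomposition (\ref{ansatz}) is (\ref{rotor}) with one spinon
decoupled.

The minimal model of class II is $\psi_\alpha=\sum_nR_{\alpha n}\phi^n$ with
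$R_{\alpha n}=\cS^n_{1\alpha}$ constrained to be unitary. It is the $U(2)$
version of the rotating frame \cite{CN,SMQX}.

The minimal model of class V is
\begin{equation}\label{fifth}
\psi_\alpha=\phi_{-2}\cS_{-1,\alpha}+\phi_0\cS_{1\alpha}
+\sum_{n=1}^2\Big(\phi^n_{-1}\cS^n_{0\alpha}+\phi^n_1\cS^n_{2\alpha}\Big).
\end{equation}
The brackets are (\ref{null}), with $\sigma=-1$ for the fields that carry the
label $n$ and $\sigma=+1$ for the others. In classes I--IV the vacuum
$\psi=0$ can be represented with all chargons or all spinons equal to zero.
For (\ref{fifth}) only the third possibility above can occur, so both $f$ and
$G$ have a double pole. Chargons and spinons are then both present at every
point of $\Sigma_\infty$, even where $\psi$ vanishes.

\subsection{Two obstructions for more general decompositions}

$\bullet$ Rotation covariance also allows terms containing
$\tilde\cS_{i\alpha}=\epsilon_{\alpha\beta}\cS^\star_{i\beta}$:
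\begin{equation}\label{nambu}
\psi_\alpha=\sum_{i,a}\phi_a\big(M_{ia}\cS_{i\alpha}
+M'_{ia}\tilde\cS_{i\alpha}\big).
\end{equation}
Treat $(\cS,\tilde\cS)$ as $2q$ spinons with signs $(\kappa,-\kappa)$, and
build $D$ from the $2q\times p$ matrix with blocks $M$ and $M'$. The only
additional brackets are
$\{\tilde\cS_{i\alpha},\cS_{j\beta}\}=\kappa_i\delta_{ij}\epsilon_{\alpha\beta}$
and their conjugates. They do not occur in (\ref{b1}), and they drop out of
the first relation (\ref{ladder}) because $\epsilon_{\alpha\alpha}=0$. So
$\cK$ still contains the entries of every $\varrho^{(k)}-\delta_{k0}\one$.

The converse argument of section \ref{evolve} uses only that $\psi$ is
quadratic, and section \ref{necessity} uses only these constraints. Hence
\emph{(\ref{nambu}) can be exact only if the doubled operator $D$ belongs to
one of the five classes.} I do not claim sufficiency here, because further
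constraints such as $\{\psi_1,\psi_2\}=0$ appear. As an example, the formula
(\ref{lattice}) with commuting spinons has $D^2=-\one$ and is not exact.

$\bullet$ One may try to keep all brackets positive and use a nonlinear
formula, possibly a different one in each patch. Let $z_j$ denote all the
fields $\phi_a,\cS_{i\alpha}$, with $\{z_j^\star,z_k\}=\delta_{jk}$. Let
$F=\psi_1$ be holomorphic on an open set, and write $F_j=\partial F/\partial
z_j$. Covariance under the Maxwell phase and under rotations about the third
axis gives
\begin{equation}\label{euler}
F=\sum_jn_jz_jF_j=\sum_jn'_jz_jF_j .
\end{equation}
Here $(n_j,n_j')$ is $(1,0)$ for $\phi_a$, $(0,1)$ for $\cS_{i1}$ and
$(0,-1)$ for $\cS_{i2}$. Put
$X=\{F^\star,\cdot\,\}=\sum_jF_j^\star\,\partial/\partial z_j$, with complex
conjugate $\bar X=-\{F,\cdot\,\}$. Then
\begin{equation}
\varrho_{11}=XF=\sum_j|F_j|^2,\qquad
\bar XX\varrho_{11}=2\sum_j|XF_j|^2 .
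\end{equation}
Suppose that $\varrho_{11}=1$ on a nonempty set which is locally invariant
under the flows (\ref{flow}). On this set $\bar XX\varrho_{11}=0$, so all
$XF_j$ vanish. Applying $X$ to the two identities (\ref{euler}) and adding
them, we get
\begin{equation}
2=\sum_j(n_j+n_j')|F_j|^2\leq\sum_j|F_j|^2=1,
\end{equation}
which is impossible. We conclude that \emph{with positive brackets, no
covariant holomorphic decomposition of any degree is canonical on a nonempty
set preserved by the flows (\ref{flow}), even within one patch.}

\begin{thebibliography}{99}

\bibitem{LNW} P.A. Lee, N. Nagaosa and X.-G. Wen,
{\it Rev. Mod. Phys.} {\bf 78} (2006) 17.

\bibitem{Niemi} A.J. Niemi, {\it Could spin-charge separation be the source
of confinement?} (hep-ph/0510288).

\bibitem{CN} M.N. Chernodub and A.J. Niemi, {\it JETP Lett.} {\bf 85} (2007)
(quant-ph/0604162).

\bibitem{OS} D. Ousmane Samary, {\it Separation of spin and charge in the
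continuum Schr\"odinger equation} (arXiv:1306.4525).

\bibitem{FG} S. Florens and A. Georges,
{\it Phys. Rev. B} {\bf 66} (2002) 165111.

\bibitem{SMQX} S. Sachdev, M.A. Metlitski, Y. Qi and C. Xu,
{\it Phys. Rev. B} {\bf 80} (2009) 155129.

\bibitem{ZA} Z. Zou and P.W. Anderson,
{\it Phys. Rev. B} {\bf 37} (1988) 627.

\bibitem{Hermele} M. Hermele, {\it Phys. Rev. B} {\bf 76} (2007) 035125
(cond-mat/0701134).

\bibitem{Law} C.K. Law, {\it Phys. Rev. A} {\bf 71} (2005) 034306
(quant-ph/0411040).

\bibitem{TBM} M.C. Tichy, P.A. Bouvrie and K. M{\o}lmer,
{\it Two-boson composites} (arXiv:1308.2896).

\bibitem{GKM} A.M. Gavrilik, I.I. Kachurik and Yu.A. Mishchenko,
{\it Quasibosons composed of two $q$-fermions: realization by deformed
oscillators} (arXiv:1107.5704).

\bibitem{Dirac} P.A.M. Dirac, {\it Lectures on Quantum Mechanics}
(Dover, 2001).

\bibitem{Sussmann} H.J. Sussmann,
{\it Math. Systems Theory} {\bf 12} (1979) 371.

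\bibitem{BR} Y. Bolshakov and B. Reichstein,
{\it Linear Algebra Appl.} {\bf 222} (1995) 155.

\bibitem{MSSZ} J. Meleiro, V.V. Sergeichuk, T. Solovera and A. Zaidan,
{\it Classification of linear mappings between indefinite inner product
spaces} (arXiv:1706.05333).

\end{thebibliography}
\end{document}
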